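\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\hr}{\hat\rho}
\newcommand{\hn}{\hat\nu}
\title{Large Time Dynamics of Compressible Flows on Multi-Connected Domains:\\ the $t^{-1/4}$ Law for the Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
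We determine the large time behaviour of the isentropic compressible Navier-Stokes equations in a bounded domain with holes, under the slip condition with zero boundary vorticity. In this setting viscosity does not act on the harmonic vector fields. In every planar domain other than a concentric annulus, each finite energy weak solution nevertheless comes to rest. It does so either exponentially, or at the exact rate $t^{-1/4}$, governed by an explicit quintic ODE. With one hole, the leading constant is universal. On a concentric annulus each solution converges to a single steady vortex. The data may be large and contain vacuum, and the viscosities may be constant. The dichotomy also holds in three dimensions under a geometric condition. For the Vaigant-Kazhikhov model with any exponent $\beta>1$ we prove a time-independent bound for the density, so that the results apply to all its strong solutions.
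\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded connected smooth domain with outer unit normal $n$. The main case is a planar $k$-connected domain, that is, a domain with $k-1\geq1$ holes. In $\Omega$ we consider
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big),
\end{cases}
\end{equation}
for the density $\rho$ and the velocity $u$. We assume that $\mu>0$ is constant and
\[
P=\rho^\gamma,\quad \gamma>d/2,\qquad \nu\triangleq2\mu+\lambda\in C([0,\infty))\cap C^1((0,\infty)),\quad \inf\nu>0.
\]
The initial data $(\rho,\rho u)|_{t=0}=(\rho_0,m_0)$ have finite energy and mass $M>0$. On $\partial\Omega$ we impose
\begin{equation}\label{BC}
u\cdot n=0,\qquad \curl u=0\ \ (d=2),\qquad \curl u\times n=0\ \ (d=3).
\end{equation}
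In the plane, \eqref{BC} is the case $K\equiv0$ of the Navier-slip condition $\curl u=-Ku\cdot n^\perp$.

For constant viscosities, global solutions near an equilibrium go back to Matsumura-Nishida \cite{MN}. Weak solutions with large data were constructed by Lions \cite{Lions} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}. Under the no-slip condition they converge to rest \cite{FP}, and the convergence is exponential. This was proved by Fang-Zi-Zhang \cite{FZZ} for bounded densities and by Peng-Shi \cite{PS} in general; see \cite{SX} for potential forces. Cai-Li \cite{CL} obtained exponential decay for small energy under slip conditions. Convergence to rigid motions is studied in \cite{Liu,BFN}.

For $d=2$ and $\lambda=\rho^\beta$, Vaigant-Kazhikhov \cite{VK} found global strong solutions with large data when $\beta>3$. Huang-Li \cite{HL} reached $\beta>4/3$, and simply connected domains were treated in \cite{FLL,FLW}. Fan-Jiang-Li \cite{FJL} passed to multi-connected domains. For $K\geq0$, $K\not\equiv0$, they proved a uniform density bound and exponential decay. Fan-Jiang-Li-L\"u \cite{FJLL} recently extended this to all $\beta>1$. The endpoint $\beta=1$ has been reached on the torus \cite{FHL} and in the plane \cite{LLY}.

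These decay results rely on a dissipation that controls the distance to the limit velocity. If $K\equiv0$ and $\Omega$ has holes, the dissipation vanishes on the harmonic fields, which carry the circulation around the holes. Each such field is a steady state of the linearized system, and also of the incompressible equations. This is the case in which the topology affects the dynamics. Global existence is known for it, but both the uniform bound and the large time behaviour are left open in \cite[Remark 1.4]{FJL}, and again in \cite[Section 1]{FJLL}. The present paper settles both questions.

We first fix the notation. Integrals without a stated domain are over $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $\hat f$ for the mean of $f$ and $f^0\triangleq f-\hat f$; in particular $\hr=M/|\Omega|$. As an exception, $\hn\triangleq\nu(\hr)$. We also set
\[
c^2\triangleq P'(\hr),\qquad h(\rho)\triangleq\frac{\gamma\rho^{\gamma-1}}{\gamma-1},\qquad
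H(\rho|R)\triangleq\frac{P(\rho)-P(R)-P'(R)(\rho-R)}{\gamma-1},
\]
and $\gamma'\triangleq\gamma/(\gamma-1)$, $\gamma_*\triangleq\min\{\gamma,2\}$. The energy and the dissipation are
\[
E(t)\triangleq\int\Big(\frac12\rho|u|^2+H(\rho|\hr)\Big)dx,\qquad
\cD(t)\triangleq\int\big(\nu(\rho)(\dv u)^2+\mu|\curl u|^2\big)dx.
\]
Let $H^1_n\triangleq\{v\in H^1(\Omega):v\cdot n|_{\partial\Omega}=0\}$ and
\[
\cH\triangleq\{e\in H^1_n:\dv e=0,\ \curl e=0\}.
\]
The dimension of $\cH$ is the first Betti number of $\Omega$, which is $k-1$ in the plane. On $\cH$ we use the $L^2$ norm $\|\cdot\|$, and $\Pi$ is the $L^2$-orthogonal projection onto $\cH$.

\begin{definition}\label{D1}
A pair $(\rho,u)$ is a finite energy weak solution if
\[
0\leq\rho\in C_w([0,\infty);L^\gamma),\quad u\in L^2_{\rm loc}([0,\infty);H^1_n),\quad \rho u\in C_w([0,\infty);L^{2\gamma/(\gamma+1)}),
\]
and the following hold.

$\mathrm{a)}$ The continuity equation holds for test functions smooth up to $\partial\Omega$. So does
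\[
\partial_tb(\rho)+\dv(b(\rho)u)=(b(\rho)-\rho b'(\rho))\dv u
\]
for each $b\in C^1([0,\infty))$ with $b$ and $\rho b'$ bounded.

$\mathrm{b)}$ For each smooth $\Phi$ with $\Phi\cdot n=0$,
\[
\frac{d}{dt}\int\rho u\cdot\Phi\,dx=\int\big(\rho u\cdot(\Phi_t+u\cdot\nabla\Phi)+(P-\nu\dv u)\dv\Phi-\mu\curl u\cdot\curl\Phi\big)dx.
\]

$\mathrm{c)}$ $E(t)+\int_s^t\cD\,d\tau\leq E(s)$ for $s=0$ and a.e.\ $s>0$, and for a.e.\ $t>s$.

$\mathrm{d)}$ There is a constant $C_\nu$ such that $\nu(\rho)\leq C_\nu(1+\rho^\gamma)$ a.e.
\end{definition}

Condition d) is automatic for constant viscosities, for $\lambda=\rho^\beta$ with $0<\beta\leq\gamma$, and for bounded densities. Statements that are pointwise in time are understood outside a null set. Differential inequalities are understood in the sense of distributions.

The dynamics is governed by the functional
\[
J(a)\triangleq\int\big(a\cdot\nabla|a|^2\big)^2dx,\qquad a\in\cH.
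\]
We call $\Omega$ \emph{non-degenerate} if $J>0$ on $\cH\setminus\{0\}$. We denote by $J_-$ and $J_+$ the minimum and maximum of $J$ on the unit sphere of $\cH$. The first result is geometric. Its planar part underlies the classification of steady states in \cite[Theorem 1.1]{FJL}; we give a short direct proof.

\begin{theorem}\label{T1}
A planar domain is non-degenerate if and only if it is not a concentric annulus. A domain in $\R^3$ is non-degenerate if some component of its boundary is not a torus.
\end{theorem}

Our main result describes all solutions on non-degenerate domains.

\begin{theorem}\label{T2}
Let $\Omega$ be non-degenerate, and let $(\rho,u)$ be a finite energy weak solution. Put $a(t)\triangleq\hr^{-1}\Pi(\rho u)(t)$. Then exactly one of the following alternatives occurs.

$\mathrm{1)}$ \emph{(Fast decay)} $E(t)\leq Ce^{-\kappa t}$ for some $C,\kappa>0$.

$\mathrm{2)}$ \emph{(Slow decay)} For all large $t$ we have $a(t)\neq0$ and
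\begin{equation}\label{ODE}
\hr\,a'=-\cN(a)+O(\|a\|^6),\qquad \cN(a)\triangleq\frac{\hn}{4c^4}\,\Pi\big((a\cdot\nabla|a|^2)\,\nabla|a|^2\big),
\end{equation}
\begin{equation}\label{rate}
\frac{\hn J_-}{\hr c^4}\,t-Ct^{3/4}\leq\|a(t)\|^{-4}\leq\frac{\hn J_+}{\hr c^4}\,t+Ct^{3/4}.
\end{equation}
Moreover $E(t)=\frac12\hr\|a\|^2+O(t^{-1})$, and
\begin{equation}\label{profile}
\|\sqrt\rho(u-a)\|_2+\Big(\int_t^{t+1}\|u-a\|_{H^1}^2d\tau\Big)^{1/2}+\Big\|\rho-\hr+\frac{\hr}{2c^2}(|a|^2)^0\Big\|_{\gamma_*}\leq Ct^{-3/4}.
\end{equation}

Finally, there are $\varepsilon_0,C_0>0$, depending only on $\Omega,\mu,\nu,\gamma,M,C_\nu$, such that $\mathrm{2)}$ occurs whenever
\begin{equation}\label{slowdata}
E(0)\leq\varepsilon_0,\qquad \|a(0)\|>C_0E(0).
\end{equation}
\end{theorem}

\begin{remark}
In alternative $2)$, $\|\sqrt\rho u\|_2\asymp t^{-1/4}$ and $\|\rho-\hr\|_{\gamma_*}\asymp t^{-1/2}$. If $\cH$ is spanned by one unit vector $e$, as for a planar domain with one hole, then
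\[
a(t)=\pm\Big(\frac{\hr\,c^4}{\hn\,J(e)\,t}\Big)^{1/4}e+O(t^{-1/2}).
\]
Thus, apart from the mass, the leading term remembers only a sign of the initial data.
\end{remark}

\begin{remark}
The size of $\|a(0)\|$ is typically $E(0)^{1/2}$, so at small energy slow decay is the rule. For example, \eqref{slowdata} holds for $\rho_0=\hr$ and $m_0=\varepsilon v$ if $v$ is smooth, $\Pi v\neq0$, and $\varepsilon$ is small. Fast decay occurs as well. If a reflection preserves each boundary curve of a planar domain, then solutions invariant under it have $a\equiv0$.
\end{remark}

The remaining planar case is $\Omega=\{r_1<|x|<r_2\}$. For $\Gamma\in\R$ it carries the steady state
\[
u_\Gamma\triangleq\Gamma\frac{x^\perp}{|x|^2},\qquad h(\rho_\Gamma)\triangleq\Big(B_\Gamma-\frac{\Gamma^2}{2|x|^2}\Big)_+,
\]
where the number $B_\Gamma$ is fixed by the mass. For large $|\Gamma|$ this state has a vacuum ring.

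\begin{theorem}\label{T3}
Let $\Omega=\{r_1<|x|<r_2\}\subset\R^2$. For every finite energy weak solution there is $\Gamma\in\R$ such that
\[
\|\rho(t)-\rho_\Gamma\|_\gamma+\|\sqrt\rho\,(u-u_\Gamma)(t)\|_2\to0\quad\text{as }t\to\infty.
\]
\end{theorem}

We turn to the Vaigant-Kazhikhov model. Let
\begin{equation}\label{VKdata}
d=2,\quad\lambda=\rho^\beta,\quad\beta>1,\quad 0\leq\rho_0\in W^{1,q}\ (q>2),\quad u_0\in H^1_n,\quad m_0=\rho_0u_0.
\end{equation}
By \cite[Section 1]{FJLL} (see \cite{FJL} for $\beta>4/3$), the problem \eqref{NS}--\eqref{BC} has a unique global strong solution, obtained as a limit of smooth solutions with positive density. The known bounds for it depend on the time interval.

\begin{theorem}\label{T4}
Under \eqref{VKdata}, on any bounded connected smooth planar domain,
\begin{equation}\label{unif}
\sup_{t>0}\big(\|\rho(t)\|_\infty+\|u(t)\|_{H^1}\big)\leq C,
\end{equation}
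where $C$ depends only on $\Omega,\mu,\beta,\gamma,M,\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$. Hence the strong solution obeys Theorem \ref{T3} if $\Omega$ is a concentric annulus, and Theorem \ref{T2} otherwise.
\end{theorem}

So the uniform bound of \cite{FJL,FJLL} survives at $K\equiv0$, whereas the exponential decay to rest fails on every multi-connected planar domain.

\begin{remark}
We do not enlarge the range of $\beta$ for existence, give a rate in Theorem \ref{T3}, or prove that slow decay is generic at large energy. In $\R^3$ we do not classify the degenerate domains bounded by tori. Hamel's work on potential flows with constant speed along streamlines \cite{Hamel,Marris} indicates that they are solids of revolution, but this is not used here.
\end{remark}

Three points of the proof deserve comment.

\textit{1. Motions without dissipation.} A limit of time translates has a harmonic velocity $\alpha(t)$. Because of vacuum, one cannot divide the momentum equation by the density, and $\alpha$ might depend on time. We show that the acceleration is transported as a $1$-form on the support of the density. By analyticity this holds in the whole domain, and the periods of the form then force $\alpha'=0$.

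\textit{2. Damping at fifth order.} Bernoulli's law makes a harmonic flow $a$ change the density by $O(|a|^2)$. The fluid must then be compressed as it circulates, with $\dv u\approx a\cdot\nabla|a|^2/(2c^2)$. This dissipates energy at the rate $\hn J(a)/(4c^4)$. To detect so small an effect in a weak solution, we build approximate steady states with residual $O(\|a\|^5)$, in the manner of a low Mach number expansion. We then prove that the relative energy with respect to them is $O(\|a\|^{10})$. The tools are the relative energy inequality \cite{FJN} and a pressure corrector of the type used in \cite{FZZ,PS}. Slow--fast alternatives of a similar kind are known for semilinear parabolic equations \cite{GGH}.

\textit{3. The density bound without integrable decay.} For slow solutions $\int^\infty\|\nabla u\|_2^2dt=\infty$, so all estimates must be local in time. We use the density moments of \cite{VK}, the logarithmic estimate of \cite{Des,HL}, and the commutator identity of \cite{FJLL}. We compare the effective viscous flux with its average over a moving disc of variable radius. This needs neither Green's functions nor estimates of $\nabla\dot u$.

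Section \ref{S2} collects preliminaries. Section \ref{S3} proves Theorem \ref{T1} and constructs the approximate steady states. Section \ref{S4} identifies the limit states and proves Theorem \ref{T3}. The a priori estimates are in Section \ref{S5}, and Section \ref{S6} proves Theorems \ref{T2} and \ref{T4}.

\section{Elementary facts on harmonic fields}\label{S2}

The elements of $\cH$ are smooth on $\overline\Omega$ and real analytic in $\Omega$. They are orthogonal to all gradients, so an element whose periods vanish is zero. All norms on $\cH$ are equivalent, and $\Pi$ extends to $L^1$.

Let $\cT g\triangleq\nabla\phi$, where $\Delta\phi=g^0$ in $\Omega$ and $\partial_n\phi=0$ on $\partial\Omega$. Let $\Q$ be the orthogonal projection onto gradients. Thus $\Q v=\cT\dv v$ for $v\in H^1_n$. We use the standard estimates (see, e.g., \cite{Temam,FJLL})
\begin{gather}
\|\cT g\|_{W^{1,p}}\leq C\|g\|_p,\qquad\|\Q v\|_p\leq C\|v\|_p,\qquad1<p<\infty,\label{ell}\\
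\|v\|_{H^1}\leq C\big(\|\dv v\|_2+\|\curl v\|_2+\|\Pi v\|\big),\qquad v\in H^1_n.\label{dc}
\end{gather}
Since $\gamma>d/2$, we have $H^1\subset L^p$ for some $p>2\gamma'$. In particular
\begin{equation}\label{emb}
\int\rho|v|^2dx\leq\|\rho\|_\gamma\|v\|_{2\gamma'}^2\leq C\|\rho\|_\gamma\|v\|_{H^1}^2,\qquad
\int|fv|\,dx\leq C\|f\|_{\gamma_*}\|v\|_{H^1}.
\end{equation}

\begin{lemma}\label{L21}
Let $\rho\geq0$, $\int\rho\,dx=M$ and $\|\rho\|_\gamma\leq M_1$. Then $\int\rho|e|^2dx\geq C^{-1}\|e\|^2$ on $\cH$. For $v\in H^1_n$, let $\alpha\in\cH$ be its weighted projection, defined by $\Pi(\rho(v-\alpha))=0$. Then
\[
\|\alpha\|\leq C\|\Pi(\rho v)\|,\qquad\|v-\alpha\|_{H^1}\leq C(\|\dv v\|_2+\|\curl v\|_2).
\]
The constant depends only on $\Omega,\gamma,M,M_1$.
\end{lemma}

\begin{proof}
If the first claim failed, weak compactness in $L^\gamma$ would give a density of mass $M$ and a unit vector $e\in\cH$ with $\rho|e|^2=0$. Then $e$ would vanish on a set of positive measure, contradicting analyticity. The bound for $\alpha$ follows from $\int\rho|\alpha|^2dx=\int\rho v\cdot\alpha\,dx$. Finally, $v-\alpha$ does not change if $v$ is replaced by $v-\Pi v$. The last claim therefore follows from the bound for $\alpha$, \eqref{dc} and \eqref{emb}.
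\end{proof}

For a weak solution and $e,\tilde e\in\cH$, pressure and viscosity drop out of the weak formulation:
\begin{equation}\label{law}
\frac{d}{dt}\int\rho u\cdot e\,dx=\int\rho u\otimes u:\nabla e\,dx,\qquad
\frac{d}{dt}\int\rho\,e\cdot\tilde e\,dx=\int\rho u\cdot\nabla(e\cdot\tilde e)\,dx.
\end{equation}
The right-hand sides are bounded. Hence $a(t)$, and also the weighted projection $\alpha(t)$ of $u(t)$, are bounded and Lipschitz on $[0,\infty)$.

\begin{lemma}\label{L22}
Let $(\rho,u)$ be a finite energy weak solution. Let $R$ and $U$ be Lipschitz in $t$ with values in $C^j(\overline\Omega)$ for every $j$, with $U\cdot n=0$. Put $w=u-U$. Then
\begin{equation}\label{relmom}
\begin{aligned}
\frac{d}{dt}\int\rho w\cdot\Phi\,dx=\int\Big(&\rho w\cdot(\Phi_t+u\cdot\nabla\Phi)+(P-\nu\dv u)\dv\Phi\\
&-\mu\curl u\cdot\curl\Phi-\rho(U_t+u\cdot\nabla U)\cdot\Phi\Big)dx
\end{aligned}
\end{equation}
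for every smooth $\Phi$ with $\Phi\cdot n=0$. The same holds for $\Phi=\cT\zeta$, where $\zeta=b(\rho)-R$ and $b$ is as in Definition \ref{D1}. In that case $\dv\Phi=\zeta^0$, $\curl\Phi=0$, and
\begin{equation}\label{Phit}
\Phi_t=-\Q(b(\rho)u)+\cT\big((b-\rho b')\dv u-R_t\big).
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\Phi$, subtract the continuity equation tested with $U\cdot\Phi$ from Definition \ref{D1} b). Formula \eqref{Phit} is the renormalized equation. It shows that $\Phi_t\in L^2_{\rm loc}L^{2\gamma'}$.

Now let $\Phi_\varepsilon=\cT e^{\varepsilon\Delta}\zeta$, with the Neumann heat semigroup. This field is tangent, smooth in $x$ and $H^1$ in $t$, so it is admissible. Along a sequence $\varepsilon\to0$, $\dv\Phi_\varepsilon\to\zeta^0$ boundedly and a.e. Also $\Phi_\varepsilon(t)\to\Phi(t)$ in every $W^{1,p}$, $p<\infty$, boundedly in $t$, and $\partial_t\Phi_\varepsilon\to\Phi_t$ in $L^2_{\rm loc}L^{2\gamma'}$. We have $P,\nu\dv u\in L^1_{\rm loc}L^1$ and $\rho|w||u|\in L^1_{\rm loc}L^s$ for some $s>1$. Together with \eqref{emb}, this allows us to pass to the limit in each term.
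\end{proof}

\section{Stationary systems on multi-connected domains}\label{S3}

\subsection{Harmonic fields with constant speed along streamlines}

\textit{Proof of Theorem \ref{T1}.} On a concentric annulus $J(u_\Gamma)=0$. Conversely, suppose that $0\neq a\in\cH$ and $a\cdot\nabla|a|^2=0$.

Let $d=2$. The function $W=a_1-ia_2$ is holomorphic. Off its isolated zeros,
\[
0=a\cdot\nabla|a|^2=2\operatorname{Re}(\overline W^2W')=-2|W|^4\operatorname{Re}\,(1/W)'.
\]
So $(1/W)'$ is an imaginary constant. This constant is not zero, because a nonzero constant field cannot be tangent to all of $\partial\Omega$. Hence $a=\Gamma(x-x_0)^\perp/|x-x_0|^2$ with $\Gamma\neq0$ and $x_0\notin\overline\Omega$. By tangency, $|x-x_0|$ is constant on each boundary curve. Thus $\Omega$ is an annulus centred at $x_0$.

Let $d=3$. We show that $a$ has no zero on $\partial\Omega$. By the Poincar\'e-Hopf theorem, every boundary component is then a torus.

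Suppose that $a(x_0)=0$ with $x_0\in\partial\Omega$. Near $x_0$ write $a=\nabla\phi$ with $\phi(x_0)=0$. After even reflection in boundary normal coordinates, $\phi$ solves a divergence form elliptic equation with Lipschitz coefficients. By strong unique continuation \cite{GL}, $\phi$ vanishes to finite order at $x_0$. Let $p$ be its first nonzero homogeneous Taylor polynomial, of degree $m\geq2$. The lowest order term of $a\cdot\nabla|a|^2=0$ gives $\nabla p\cdot\nabla|\nabla p|^2\equiv0$. At a point $\xi$ where $|p|$ is largest on the unit sphere, we have $\nabla p(\xi)=mp(\xi)\xi$. By homogeneity,
\[
\nabla p\cdot\nabla|\nabla p|^2(\xi)=2m(m-1)\,p(\xi)\,|\nabla p(\xi)|^2\neq0,
\]
which is a contradiction. \hfill$\Box$

\subsection{Approximate steady states}

For $a\in\cH$ put $r=\|a\|$. In this subsection $O(r^j)$ is meant in every $C^l(\overline\Omega)$ as $r\to0$. Define successively
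\begin{align*}
\sigma_2&=-\frac{\hr}{2c^2}(|a|^2)^0,& V_3&=-\hr^{-1}(\Q+\Pi)(\sigma_2a),\\
\sigma_3&=\frac{\hn}{c^2}\dv V_3,& V_4&=-\hr^{-1}(\Q+\Pi)(\sigma_3a),\\
\sigma_4&=\frac1{c^2}\Big(\hn\dv V_4-\hr\,a\cdot V_3-\frac{\hr}2h''(\hr)\sigma_2^2\Big)^0.
\end{align*}
Each of these is a homogeneous polynomial in $a$, of degree equal to its index. Note that
\begin{equation}\label{D3}
\dv V_3=-\hr^{-1}a\cdot\nabla\sigma_2=\frac{a\cdot\nabla|a|^2}{2c^2}.
\end{equation}
We set
\begin{equation}\label{RU}
R[a]\triangleq\hr+\sigma_2+\sigma_3+\sigma_4,\qquad U[a]\triangleq a+V_3+V_4.
\end{equation}

\begin{lemma}\label{L31}
The pair $(R,U)$ satisfies $\hat R=\hr$, $U\cdot n=0$, $\curl U=0$, $\dv U=O(r^3)$, and
\begin{gather}
\dv(RU)=O(r^5),\qquad\Pi(RU)=\hr a+O(r^5),\label{A1}\\
\tfrac12|U|^2+h(R)=\mathrm{const}+(\hn/\hr)\dv U+O(r^5),\label{A2}\\
\int RU\otimes U:\nabla e\,dx=-\int\cN(a)\cdot e\,dx+O(r^6\|e\|),\qquad e\in\cH.\label{A3}
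\end{gather}
\end{lemma}

\begin{proof}
The first four properties follow from the definitions. Expanding the product gives
\[
RU=\hr a+(I-\Q-\Pi)(\sigma_2a+\sigma_3a)+O(r^5).
\]
The middle term is divergence free and orthogonal to $\cH$. This proves \eqref{A1}.

Since $h'(\hr)=c^2/\hr$, the terms of degree $2$, $3$ and $4$ on the left of \eqref{A2} are
\[
\frac{|a|^2}2+\frac{c^2}{\hr}\sigma_2,\qquad\frac{c^2}{\hr}\sigma_3,\qquad a\cdot V_3+\frac{c^2}{\hr}\sigma_4+\frac12h''(\hr)\sigma_2^2.
\]
Up to constants they equal $0$, $(\hn/\hr)\dv V_3$ and $(\hn/\hr)\dv V_4$. This proves \eqref{A2}.

For \eqref{A3}, we use $U\cdot\nabla U=\nabla|U|^2/2$ and $\int Re\cdot\nabla h(R)\,dx=\int e\cdot\nabla P(R)\,dx=0$. For $\|e\|=1$ we obtain
\begin{align*}
\int RU\otimes U:\nabla e\,dx&=-\int(e\cdot U)\dv(RU)\,dx-\int Re\cdot\nabla\big(\tfrac12|U|^2+h(R)\big)dx\\
&=\frac{\hn}{\hr}\int(e\cdot\nabla R)\dv U\,dx+O(r^6)
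=\frac{\hn}{\hr}\int(e\cdot\nabla\sigma_2)\dv V_3\,dx+O(r^6).
\end{align*}
Now insert \eqref{D3} and the definition of $\sigma_2$.
\end{proof}

\section{Convergence to steady states}\label{S4}

Fix a finite energy weak solution. Let $\alpha(t)$ be the weighted projection of $u(t)$, and put $w=u-\alpha$ in this section. By Lemma \ref{L21} and the energy inequality,
\begin{equation}\label{wint}
\int_0^\infty\big(\cD+\|w\|_{H^1}^2\big)dt<\infty,
\end{equation}
and $E(t)$ decreases to a limit $E_\infty$.

\begin{lemma}\label{L41}
Let $t_j\to\infty$. Along a subsequence, for every compact interval $I\subset\R$,
\[
\alpha(t_j+\cdot)\to\bar\alpha\ \text{ in }C(I;\cH),\qquad\rho(t_j+\cdot)\to\varrho\ \text{ in }C_w(I;L^\gamma)\text{ and in }L^\gamma(I\times\Omega).
\]
The field $\bar\alpha$ does not depend on time, and $J(\bar\alpha)=0$. For a.e.\ $t$, the function $h(\varrho(t))$ is Lipschitz and
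\begin{equation}\label{Bern}
\nabla h(\varrho)=-\tfrac12\nabla|\bar\alpha|^2\,\mathbf 1_{\{\varrho>0\}}.
\end{equation}
Moreover $E_\infty=\int_0^1\int\big(\frac12\varrho|\bar\alpha|^2+H(\varrho|\hr)\big)dx\,dt$.
\end{lemma}

\begin{proof}
A subscript $j$ denotes translation by $t_j$. Take $b(\rho)=\rho/(1+\rho)$ and write $b_j=b(\rho_j)$, $P_j=P(\rho_j)$. By the equations and the Arzel\`a-Ascoli theorem, we may assume the following:
\begin{itemize}
\item $\alpha_j\to\bar\alpha$ locally uniformly, and $\alpha_j'\rightharpoonup\bar\alpha'$ weakly-$*$ in $L^\infty$;
\item $\rho_j\to\varrho$ in $C_w(I;L^\gamma)$, and $b_j\to\bar b$ in $C_w(I;L^p)$ for all $1<p<\infty$;
\item $P_j\rightharpoonup\bar P$ as measures on $\R\times\overline\Omega$, and $\rho_j$ generates a Young measure, with averages $\langle\cdot\rangle$.
\end{itemize}
By \eqref{wint}, $w_j\to0$ in $L^2(I;H^1)$. Therefore $\varrho_t+\bar\alpha\cdot\nabla\varrho=0$. Put $G=\bar\alpha'+\frac12\nabla|\bar\alpha|^2$.

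\textit{Step 1. Strong convergence of the density.} Multiply \eqref{relmom}, with $U=\alpha_j$, by $\chi\in C_c^\infty(\R)$. Take for $\Phi_j$ either a fixed smooth tangent field or $\cT b_j$. In both cases $\Phi_j$ is bounded in $L^\infty W^{1,p}$ for all $p<\infty$, $\dv\Phi_j$ is bounded, and $\partial_t\Phi_j$ is bounded in $L^2(I;L^{2\gamma'})$. Also $\int\nu(\rho_j)dx\leq C$. So by \eqref{wint}, every term containing $w_j$, $\dv u_j$ or $\curl u_j$ tends to zero.

The operator $\cT:L^p\to C(\overline\Omega)$ is compact for $p>d$. Hence $\cT b_j\to\cT\bar b$ uniformly on $I\times\overline\Omega$. Writing $\Phi=\lim\Phi_j$, we conclude that
\begin{equation}\label{Plim}
\lim_{j\to\infty}\iint\chi P_j\dv\Phi_j\,dxdt=\iint\chi\varrho\,G\cdot\Phi\,dxdt.
\end{equation}

First take $\Phi_j=\cT g$ with $g$ smooth. Since $\int P_jdx\leq C$, \eqref{Plim} and \eqref{ell} show that $\bar P\in L^\infty(\R;L^\gamma)$, and that $\int\bar Pg^0dx=\int\varrho\,G\cdot\cT g\,dx$ for a.e.\ $t$ and all bounded $g$. Compactly supported test fields give
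\begin{equation}\label{gradP}
\nabla\bar P=-\varrho\,G.
\end{equation}
Next take $\Phi_j=\cT b_j$. The means of $b_j$ converge uniformly in $t$, so we obtain
\[
\lim_{j\to\infty}\iint\chi P_jb_j\,dxdt=\iint\chi\bar P\,\bar b\,dxdt.
\]
Write $\bar P=\langle P\rangle+\mathfrak m$ with $\mathfrak m\geq0$. The sequence $P_j(1-b_j)$ is bounded in $L^\infty L^{\gamma'}$, so it converges weakly to $\langle P(1-b)\rangle$. The last identity becomes
\[
\iint\chi\Big(\langle Pb\rangle-\langle P\rangle\langle b\rangle+\mathfrak m\,(1-\langle b\rangle)\Big)dxdt=0.
\]
Both $P$ and $b$ are strictly increasing, and $\langle b\rangle<1$. Hence the Young measure is a Dirac mass and $\mathfrak m=0$. So $\rho_j\to\varrho$ in $L^\gamma(I\times\Omega)$ and $\bar P=P(\varrho)$. The formula for $E_\infty$ follows. Applying the chain rule to $(\bar P+\varepsilon)^{1/\gamma'}$ in \eqref{gradP} and letting $\varepsilon\to0$, we find for a.e.\ $t$ that $h(\varrho(t))$ is Lipschitz and
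\begin{equation}\label{gradh}
\nabla h(\varrho)=-G\,\mathbf 1_{\{\varrho>0\}}.
\end{equation}

\textit{Step 2. The limit velocity is steady.} Take two times $s,t$ at which \eqref{gradh} holds. Let $X$ be the flow of $\bar\alpha$ from time $s$ to time $t$. It is a volume preserving diffeomorphism of $\overline\Omega$, homotopic to the identity and real analytic in $\Omega$. The transport equation gives $h(\varrho(t))\circ X=h(\varrho(s))$. Regard $G$ as a closed $1$-form. Then \eqref{gradh} yields
\begin{equation}\label{pull}
X^*G(t)=G(s)
\end{equation}
on the nonempty open set $\{\varrho(s)>0\}$. Both sides are analytic, so \eqref{pull} holds throughout $\Omega$.

It follows that $G(t)$ and $G(s)$ have the same periods. So do $\bar\alpha'(t)$ and $\bar\alpha'(s)$, which are therefore equal. Since $\bar\alpha$ is bounded on $\R$, we get $\bar\alpha'=0$, and \eqref{gradh} becomes \eqref{Bern}.

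Now \eqref{pull} says that $|\bar\alpha|^2\circ X-|\bar\alpha|^2$ is constant. The constant is zero because $X$ preserves volume. By continuity this holds for all $s$ and $t$. Hence $\bar\alpha\cdot\nabla|\bar\alpha|^2=0$.
\end{proof}

If $\Omega$ is non-degenerate, Lemma \ref{L41} gives $\bar\alpha=0$ and $\varrho=\hr$. Consequently,
\begin{equation}\label{Eto0}
\lim_{t\to\infty}E(t)=0\quad\text{on non-degenerate domains.}
\end{equation}

\textit{Proof of Theorem \ref{T3}.} Here $\cH=\{u_\Gamma:\Gamma\in\R\}$, so $\bar\alpha=u_\Gamma$ in Lemma \ref{L41}. By \eqref{Bern}, on each component of $\{\varrho(t)>0\}$ we have $h(\varrho)=B-\Gamma^2/(2|x|^2)$ for some constant $B$. The subset of $\Omega$ where this expression is positive is connected and contains a collar of the outer circle. By continuity the component equals this subset. Thus there is only one component, and $\varrho(t)=\rho_\Gamma$ for all $t$.

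By convexity, $\rho_\Gamma$ minimizes
\[
\int\Big(\frac{\Gamma^2\rho}{2|x|^2}+H(\rho|\hr)\Big)dx
\]
among nonnegative densities of mass $M$. The minimum is strictly increasing in $|\Gamma|$, and it equals $E_\infty$. So $|\Gamma|$ does not depend on the sequence $t_j$. Since $\alpha(t)$ is continuous, neither does $\Gamma$. Hence $\alpha(t)\to u_\Gamma$, and $\rho(t)\rightharpoonup\rho_\Gamma$ in $L^\gamma$. Finally,
\[
\frac12\int\rho|w|^2dx+\int H(\rho|\hr)\,dx=E(t)-\frac12\int\rho|\alpha|^2dx\longrightarrow\int H(\rho_\Gamma|\hr)\,dx.
\]
Weak lower semicontinuity gives $\|\sqrt\rho w\|_2\to0$ and $\|\rho\|_\gamma\to\|\rho_\Gamma\|_\gamma$. The theorem follows. \hfill$\Box$

\section{A priori estimates}\label{S5}

\subsection{A priori estimates (I): the modulated energy}\label{SS51}

In this subsection we assume that $E(t)\leq\varepsilon_0$ for $t\geq t_0$, where $\varepsilon_0$ is small, and we work on $[t_0,\infty)$. The constants, including $\varepsilon_0$, depend only on $\Omega,\mu,\nu,\gamma,M,C_\nu$. Let
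\[
a=\hr^{-1}\Pi(\rho u),\quad r=\|a\|,\quad(R,U)=(R[a],U[a]),\quad w=u-U,\quad\eta=\rho-R,
\]
and define
\begin{gather*}
\cE\triangleq\int\Big(\frac12\rho|w|^2+H(\rho|R)\Big)dx,\qquad
\cD_w\triangleq\int\big(\nu(\dv w)^2+\mu|\curl w|^2\big)dx,\\
\Theta\triangleq r^5+r\cE^{1/2}+\cE.
\end{gather*}

Since $r\leq CE^{1/2}$, we may assume that $|R-\hr|\leq\hr/4$. Let $\Omega_*=\{\rho<\hr/2\}\cup\{\rho>2\hr\}$. Then $H(\rho|R)\asymp\eta^2$ outside $\Omega_*$, and $H(\rho|R)\asymp1+\rho^\gamma$ on $\Omega_*$. Using Definition \ref{D1} d) and $R-\hr=O(r^2)$, we deduce that
\begin{gather}
C^{-1}E\leq\cE+r^2\leq CE,\qquad\int_{\Omega_*}(1+\rho^\gamma+\nu)\,dx\leq C\cE,\label{b1}\\
\|\eta\|_{\gamma_*}+\|P(\rho)-P(R)\|_1\leq C\cE^{1/2},\label{b2}\\
\|\rho-\hr\|_{\gamma_*}+\|\nu^{-1/2}(\nu-\hn)\|_2\leq C(r^2+\cE^{1/2}).\label{b3}
\end{gather}
Note also that $r^3(r^2+\cE^{1/2})\leq\Theta$. The residuals of the approximate solution are
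\[
f\triangleq U_t+U\cdot\nabla U+\nabla h(R)-(\hn/\hr)\nabla\dv U,\qquad g\triangleq R_t+\dv(RU).
\]

\begin{lemma}\label{L51}
We have
\begin{gather}
\|\hr a'+\cN(a)\|\leq C(r^6+r\cE^{1/2}+\cE),\label{mod}\\
\|a'\|+\|f\|_\infty+\|g\|_\infty\leq C\Theta,\qquad\|w\|_{H^1}\leq C(\cD_w^{1/2}+\Theta).\label{res}
\end{gather}
\end{lemma}

\begin{proof}
Insert
\[
\rho u\otimes u=RU\otimes U+\eta\,U\otimes U+\rho(w\otimes U+U\otimes w)+\rho w\otimes w
\]
into \eqref{law}. Then \eqref{A3} and \eqref{b2} give \eqref{mod}, and hence $\|a'\|\leq C\Theta$. The bounds for $f$ and $g$ follow from \eqref{A1} and \eqref{A2}. By \eqref{A1},
\[
\Pi(\rho w)=\hr a-\Pi(RU)-\Pi(\eta U)=O(r^5+r\cE^{1/2}).
\]
Lemma \ref{L21} applied to $w$ gives the last bound.
\end{proof}

\begin{lemma}\label{L52}
We have $\cE'+\cD_w\leq C\Theta\,(\cE^{1/2}+\cD_w^{1/2}+\Theta)$.
\end{lemma}

\begin{proof}
Add to the energy inequality the momentum equation tested with $-U$ and the continuity equation tested with $\frac12|U|^2-h(R)$. As in \cite{FJN}, and since $\curl U=0$, this gives
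\begin{align*}
\cE'+\int\big(\nu\dv u\dv w+\mu|\curl w|^2\big)dx\leq{}&-\int\rho w\cdot\big(U_t+u\cdot\nabla U+\nabla h(R)\big)dx\\
&-\int\big(P(\rho)-P(R)\big)\dv U\,dx-\int\eta\,(\partial_t+U\cdot\nabla)h(R)\,dx.
\end{align*}
Here $(\partial_t+U\cdot\nabla)h(R)=h'(R)g-P'(R)\dv U$. We insert the definition of $f$ and integrate $\hn\,w\cdot\nabla\dv U$ by parts. The result is
\begin{align*}
\cE'+\cD_w\leq{}&-\int\big(\rho w\cdot f+h'(R)g\eta\big)dx-\int\big(\rho w\cdot(w\cdot\nabla U)+(\gamma-1)H(\rho|R)\dv U\big)dx\\
&-\int(\nu-\hn)\dv U\dv w\,dx-\frac{\hn}{\hr}\int(\rho-\hr)\,w\cdot\nabla\dv U\,dx.
\end{align*}
By \eqref{b2}, \eqref{b3}, \eqref{res} and \eqref{emb}, the four integrals are bounded by constant multiples of
\[
\Theta\cE^{1/2},\qquad r\cE,\qquad\Theta\cD_w^{1/2},\qquad\Theta\|w\|_{H^1},
\]
respectively. Since $r\cE\leq\Theta\cE^{1/2}$, the lemma follows from \eqref{res}.
\end{proof}

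It remains to produce dissipation for the density. Fix a nondecreasing $b\in C^1$ that equals $\rho$ on $[0,2\hr]$ and is constant on $[3\hr,\infty)$. Set
\[
\zeta\triangleq b(\rho)-R,\qquad\Phi\triangleq\cT\zeta,\qquad\mathcal I\triangleq\int\rho w\cdot\Phi\,dx.
\]

\begin{lemma}\label{L53}
We have $|\mathcal I|\leq C\cE$ and $\mathcal I'\geq c_0\cE-C(\cD_w+\Theta^2)$ for some $c_0>0$.
\end{lemma}

\begin{proof}
We have $|\zeta|\leq C\min\{1,|\eta|\}$ and $\int\zeta\,dx=\int(b(\rho)-\rho)dx$. Hence \eqref{b1} gives
\begin{equation}\label{zeta}
\|\zeta\|_p^p\leq C_p\cE\ \ (p\geq2),\qquad|\hat\zeta|\leq C\cE,\qquad\int\nu|\zeta^0|^2dx\leq C\cE.
\end{equation}
In particular $\|\Phi\|_{H^1}\leq C\cE^{1/2}$, and so $|\mathcal I|\leq C\cE$. For any $Z$,
\[
\int\rho|Z|^2dx\leq2\hr\|Z\|_2^2+C\cE^{1/\gamma}\|Z\|_{2\gamma'}^2.
\]
Together with \eqref{ell} and \eqref{zeta}, this yields
\begin{equation}\label{wCZ}
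\|\sqrt\rho\,\nabla\Phi\|_2\leq C\cE^{1/2},\qquad\|\sqrt\rho\,\Q(\zeta U)\|_2\leq Cr\cE^{1/2}.
\end{equation}

Lemma \ref{L22}, the definition of $f$ and the identity $R\nabla h(R)=\nabla P(R)$ give
\begin{align*}
\mathcal I'={}&\int\big(P(\rho)-P(R)\big)\zeta^0dx-\int\big(\nu\dv w+(\nu-\hn)\dv U\big)\zeta^0dx\\
&+\int\rho w\cdot(u\cdot\nabla\Phi)\,dx+\int\rho w\cdot\Phi_t\,dx\\
&-\int\Big(\rho f+\rho w\cdot\nabla U-\eta\nabla h(R)+\frac{\hn}{\hr}(\rho-\hr)\nabla\dv U\Big)\cdot\Phi\,dx
\triangleq\sum_{i=1}^5\mathcal I_i.
\end{align*}
Pointwise, $(P(\rho)-P(R))\zeta\geq C^{-1}H(\rho|R)$. So by \eqref{b2}, \eqref{zeta} and \eqref{emb},
\[
\mathcal I_1\geq C^{-1}\cE-C\|w\|_{H^1}^2-C\cE^{3/2}.
\]
By \eqref{b3} and \eqref{zeta}, $|\mathcal I_2|\leq C(\cD_w^{1/2}+\Theta)\cE^{1/2}$.

For $\mathcal I_3$ write $u=w+U$. The gradient $\nabla\Phi$ is bounded in every $L^p$, $p<\infty$. With \eqref{wCZ} we get $|\mathcal I_3|\leq C\|w\|_{H^1}^2+Cr\cE$.

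For $\mathcal I_4$, formula \eqref{Phit} and $R_t=g-\dv(RU)$ give
\[
\Phi_t=-\Q\big(b(\rho)w+\zeta U\big)+\cT\big((b-\rho b')(\dv w+\dv U)-g\big).
\]
The function $b-\rho b'$ is bounded and vanishes outside $\Omega_*$. Thus \eqref{ell}, \eqref{emb}, \eqref{res} and \eqref{wCZ} imply $\|\sqrt\rho\,\Phi_t\|_2\leq C(\|w\|_{H^1}+\Theta)$. Hence $|\mathcal I_4|\leq C(\|w\|_{H^1}^2+\Theta^2)$.

Finally, \eqref{emb}, \eqref{b2}, \eqref{b3} and \eqref{res} give $|\mathcal I_5|\leq C\Theta\cE^{1/2}$. We conclude by $r\cE+\cE^{3/2}\leq\Theta\cE^{1/2}$, \eqref{res} and Young's inequality.
\end{proof}

Let $\cL\triangleq\cE-\vartheta\mathcal I$, with $\vartheta>0$ small and fixed. By Lemmas \ref{L52} and \ref{L53},
\[
\cL'+\tfrac12\cD_w+\tfrac12\vartheta c_0\cE\leq C\Theta^2\leq Cr^{10}+C(r^2+\cE)\cE.
\]
The last term is absorbed when $\varepsilon_0$ is small. We have proved that, for some $\kappa>0$,
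\begin{equation}\label{key}
\tfrac12\cE\leq\cL\leq2\cE,\qquad\cL'+2\kappa\cL+\tfrac12\cD_w\leq Cr^{10}\quad\text{on }[t_0,\infty).
\end{equation}

\subsection{A priori estimates (II): the upper bound of the density}\label{SS52}

Now let $d=2$ and $\lambda=\rho^\beta$ with $\beta>1$. Let $(\rho,u)$ be a smooth solution with positive density on $[0,T]$, and put
\[
R_T\triangleq\max\Big\{2,\sup_{0\leq t\leq T}\|\rho(t)\|_\infty\Big\}.
\]
Constants have the dependence stated in Theorem \ref{T4}; they do not depend on $T$. We write $X\lesssim Y$ if $X\leq C_\varepsilon R_T^\varepsilon Y$ for every $\varepsilon>0$. The energy identity and Lemma \ref{L21} give
\begin{equation}\label{en}
\sup_{0\le t\le T}\big(\|\sqrt\rho u\|_2+\|\rho\|_\gamma\big)+\int_0^T\cD\,dt\leq C,\qquad\|u\|_{H^1}^2\leq C(1+\cD).
\end{equation}

A dot denotes $\partial_t+u\cdot\nabla$. Set
\[
F\triangleq\nu\dv u-P,\qquad\omega\triangleq\partial_1u_2-\partial_2u_1,\qquad\theta\triangleq2\mu\log\rho+\rho^\beta/\beta.
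\]
Then $\rho\dot u=\nabla F+\mu\nabla^\perp\omega$. The two terms are orthogonal in $L^2$, because $\omega=0$ on $\partial\Omega$. Let $\psi$ and $\pi$ have mean zero, with $\nabla\psi=\Q(\rho u)$ and $\nabla\pi=\Q\dv(\rho u\otimes u)$. Put $\cC\triangleq u\cdot\nabla\psi-\pi$. Applying $\Q$ to the momentum equation, and using the continuity equation, we find
\begin{equation}\label{transp}
\dot\psi=F^0+\cC,\qquad\dot\theta+P=-F.
\end{equation}

The following commutator identity is due to \cite{FJLL}. The field $v=\rho u-\nabla\psi$ is divergence free and tangent. Hence $-\int\partial_i(u_iv_j)\partial_j\phi\,dx=-\int(v\cdot\nabla u)\cdot\nabla\phi\,dx$ for smooth $\phi$, and therefore
\[
\nabla\cC=\Q\big(\partial_i\psi\,\nabla u_i-(\dv u)\nabla\psi-v\cdot\nabla u\big),\qquad\int\cC\,dx=-\int\psi\dv u\,dx.
\]
By \eqref{ell} and the Sobolev embedding,
\begin{equation}\label{comm}
\|\cC\|_q\leq C_q\|\nabla u\|_2\|\rho u\|_q\ \ (2<q<\infty),\qquad\|\nabla\cC\|_{8/3}\leq C\|\nabla u\|_4\|\rho u\|_8.
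\end{equation}

\begin{lemma}\label{L54}
For each $p<\infty$, $\sup_{0\leq t\leq T}\|\rho\|_p\lesssim1$.
\end{lemma}

\begin{proof}
Take a large integer $l$ and put
\[
j=\beta(l-1)+1,\qquad m_1=j+\beta,\qquad m_2=j+\gamma,\qquad m_0=\min\{m_1,m_2\}>j+1.
\]
Let $\varphi=(\theta+\psi)_+$, $\mathcal M=\int\rho\varphi^ldx$ and $\mathcal S=\int\rho^{\gamma+1}\varphi^{l-1}dx$. For $p\geq\beta$, the mass gives $\|\rho\|_p\geq C^{-1}$, and \eqref{en} gives
\[
\|\psi\|_{2p}\leq C\|\rho u\|_{2p/(p+1)}\leq C\|\rho\|_p^{1/2},\qquad\|\varphi\|_{p/\beta}\leq C\|\rho\|_p^\beta.
\]
In particular,
\[
\int\rho|\psi|^ldx\leq C\|\rho\|_{m_1}^{1+l/2},\qquad\int\rho^{\gamma+1}|\psi|^{l-1}dx\leq C\|\rho\|_{m_2}^{\gamma+1+(l-1)/2}.
\]
These exponents are smaller than $m_1$ and $m_2$, respectively. Since $\rho^\beta\leq C(1+\varphi+|\psi|)$, it follows that
\begin{equation}\label{cmp}
1+\mathcal M\asymp\int\rho^{m_1}dx,\qquad\int\rho^{m_2}dx\leq C(1+\mathcal S).
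\end{equation}

By \eqref{transp}, $\mathcal M'+l\mathcal S=l\int\rho\varphi^{l-1}(\cC-\hat F)\,dx$. Let $q=m_0/(m_0-j)$, which lies in $(2,m_0)$ for large $l$. Then \eqref{en} and \eqref{comm} give
\[
\|\cC\|_q\leq C(1+\cD)\|\rho\|_{m_0},\qquad|\hat F|\leq C\Big(1+\cD\int\rho^\beta dx\Big).
\]
Also $\|\rho\varphi^{l-1}\|_{m_0/j}\leq\|\rho\|_{m_0}\|\varphi\|_{m_0/\beta}^{l-1}\leq C\|\rho\|_{m_0}^j$. Hence
\[
\mathcal M'+l\mathcal S\leq C\cD\int\rho^{m_1}dx+C\|\rho\|_{m_2}^{j+1}.
\]
The last term is absorbed by \eqref{cmp}, since $j+1<m_2$. Using $\rho^{m_1}\leq1+R_T^\beta\rho^{m_2}$, we arrive at
\[
\mathcal M'+C^{-1}R_T^{-\beta}(1+\mathcal M)\leq C\cD(1+\mathcal M)+C.
\]
Gr\"onwall's inequality and \eqref{en} give $\mathcal M\leq CR_T^\beta$. Thus $\|\rho\|_{m_1}\leq C_lR_T^{\beta/m_1}$. As $l$ is arbitrarily large, the lemma follows.
\end{proof}

Define
\[
A^2\triangleq1+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)dx,\qquad B^2\triangleq\int\rho|\dot u|^2dx,\qquad Y\triangleq A+\|F\|_{H^1}+\|\omega\|_{H^1}.
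\]
By Lemma \ref{L54}, $A^2\lesssim1+\cD$ and $\|u\|_{H^1}+|\hat F|\lesssim A$. Hence $Y\lesssim A+R_T^{1/2}B$. Moreover $\|F\|_2\leq CR_T^{\beta/2}A$. The Gagliardo-Nirenberg inequality and the $L^4$ version of \eqref{dc} give, for $2\leq q<\infty$,
\begin{equation}\label{GN}
\|F\|_q+\|\omega\|_q\leq C_qR_T^{\beta/q}A^{2/q}Y^{1-2/q},\qquad\|\nabla u\|_4^2\lesssim R_T^{\beta/2}AY.
\end{equation}

\begin{lemma}\label{L55}
We have $\sup_{0\le t\le T}\log A\lesssim R_T$. For $0\leq t_1\leq t_2\leq T$,
\begin{equation}\label{loc}
\int_{t_1}^{t_2}\Big(R_TA^2+\frac{|A'|}A+\frac{Y^2}{R_TA^2}\Big)dt\lesssim R_T(1+t_2-t_1).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the momentum equation by $\dot u$ gives
\[
B^2=-\int F\dv\dot u\,dx-\mu\int\omega\curl\dot u\,dx-\int_{\partial\Omega}F\,u\cdot\nabla n\cdot u\,dS.
\]
Here $\dv\dot u=(\dv u)^{\displaystyle\cdot}+\partial_iu_j\partial_ju_i$ and $\curl\dot u=\dot\omega+\omega\dv u$. We substitute $\dv u=(F+P)/\nu$ and use
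\[
|\dot\nu|\leq\beta\nu|\dv u|,\qquad\dot P=-\gamma P\dv u,\qquad|F|/\nu\leq|\dv u|+CP.
\]
Together with the trace theorem, this yields
\[
\big|(A^2)'+2B^2\big|\leq C\int(|F|+|\omega|)(|\nabla u|^2+P^2)\,dx+CY\|u\|_{H^1}^2.
\]
Apply H\"older's inequality with a large exponent $q$ on $|F|+|\omega|$, and use
\[
\|\nabla u\|_{2q/(q-1)}^2\leq\|\nabla u\|_2^{2-4/q}\|\nabla u\|_4^{4/q}.
\]
By \eqref{GN}, the right-hand side is $\lesssim R_T^{2\beta/q}A^2Y$. Since $q$ is arbitrary,
\[
\big|(A^2)'+2B^2\big|\lesssim A^2(A+R_T^{1/2}B).
\]
Young's inequality now gives
\[
(\log A^2)'+\frac{B^2}{A^2}\lesssim R_TA^2,\qquad\frac{|A'|}{A}\lesssim\frac{B^2}{A^2}+R_TA^2.
\]
By \eqref{en}, $\int_{t_1}^{t_2}A^2dt\lesssim1+t_2-t_1$. For each $t$ there is therefore $s\in[\max\{t-1,0\},t]$ with $A(s)\lesssim1$; for $t\leq1$ we take $s=0$. Integration from $s$ to $t$ gives $\log A(t)\lesssim R_T$. Integration over $[t_1,t_2]$ then gives \eqref{loc}.
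\end{proof}

\begin{lemma}\label{L56}
Along every particle path $x(t)$, for $0\leq t_1\leq t_2\leq T$,
\[
\Big|\int_{t_1}^{t_2}F(x(t),t)\,dt\Big|\lesssim R_T(1+t_2-t_1).
\]
\end{lemma}

\begin{proof}
Interpolate $\|\rho u\|_8$ between $L^2$ and $L^m$, where $m=8+\log A$. The weight of the $L^m$ norm is $\frac34+O(1/m)$. We have $\|\rho u\|_2\leq CR_T^{1/2}$ and $\|u\|_m\leq C\sqrt m\|u\|_{H^1}$. Since $m\lesssim R_T$, we obtain
\begin{equation}\label{L8}
\|\nabla\psi\|_8+\|\rho u\|_8\lesssim R_T^2A^{3/4}.
\end{equation}

Let $\delta(t)=R_T^{-L}A(t)^{-1}$ with $L=20+\beta$. Fix a smooth $\chi\geq0$, supported in the unit disc and equal to $1$ on the disc of radius $1/2$. Put
\[
\Lambda(y,t)=Z(t)^{-1}\chi\Big(\frac{y-x(t)}{\delta(t)}\Big),\qquad\{f\}=\int\Lambda f\,dy,
\]
where $Z\asymp\delta^2$ is chosen so that $\{1\}=1$. Let $\Xi=\Lambda_t+\dv(\Lambda u)$. Then $\int\Xi\,dy=0$. Morrey's inequality gives $|u(y)-u(x(t))|\leq C\delta^{1/2}\|\nabla u\|_4$ on the support of $\Lambda$. Differentiating $Z\Lambda$, and noting that $Z'=\int\big((Z\Lambda)_t+\dv(Z\Lambda u)\big)dy$, we get
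\[
\|\Xi\|_1\leq C\big(\delta^{-1/2}\|\nabla u\|_4+|A'|/A\big).
\]
Since $\{\psi\}'=\{\dot\psi\}+\int\Xi\psi\,dy$, equation \eqref{transp} gives, at $x=x(t)$,
\begin{equation}\label{avg}
F(x)=\{F\}+\frac{d}{dt}\big(\psi(x)-\{\psi\}\big)+\int\Xi\,\big(\psi-\psi(x)\big)dy-\big(\cC(x)-\{\cC\}\big).
\end{equation}

Let $\operatorname{osc}$ denote the oscillation over the part of $\Omega$ within distance $\delta$ of $x(t)$. By Morrey's inequality, \eqref{L8}, \eqref{comm} and \eqref{GN},
\begin{gather*}
\operatorname{osc}\psi\lesssim R_T^2(\delta A)^{3/4}\leq R_T^{-2},\\
\operatorname{osc}\cC+\delta^{-1/2}\|\nabla u\|_4\operatorname{osc}\psi\lesssim R_T^2\delta^{1/4}A^{3/4}\|\nabla u\|_4\lesssim R_T^{-3}AY^{1/2}\leq R_T^{-3}\Big(A^2+\frac{Y^2}{A^2}\Big).
\end{gather*}
So by \eqref{loc}, the last three terms of \eqref{avg} contribute $\lesssim1+t_2-t_1$ to the time integral. For the first term, \eqref{GN} and Young's inequality give
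\begin{align*}
|\{F\}|\leq C\delta^{-2/q}\|F\|_q&\leq C_qR_T^{(2L+\beta)/q}A^{1+2/q}\Big(\frac YA\Big)^{1-2/q}\\
&\leq C_qR_T^{(2L+\beta)/q}\Big(R_TA^2+\frac{Y^2}{R_TA^2}\Big).
\end{align*}
As $q$ is arbitrarily large, \eqref{loc} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T4}}\label{S6}

\textit{Proof of Theorem \ref{T2}.} By \eqref{Eto0}, there is $t_0$ with $E\leq\varepsilon_0$ on $[t_0,\infty)$, and $r(t)\to0$. So Subsection \ref{SS51} applies. From \eqref{res} and \eqref{key},
\[
|(r^2)'|\leq Cr\Theta\leq C(r^6+r^2\cL^{1/2}+r\cL).
\]
After decreasing $\varepsilon_0$, Young's inequality and \eqref{key} give
\[
(\cL-r^2)'\leq-\kappa\cL+Cr^4\leq-\kappa(\cL-r^2).
\]
Thus $e^{\kappa t}(\cL-r^2)$ is nonincreasing. There are two cases.

\textit{Case 1: $\cL\geq r^2$ on $[t_0,\infty)$.} Then $Cr^{10}\leq\kappa\cL$. By \eqref{key} and \eqref{b1},
\begin{equation}\label{fast}
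E(t)\leq C\cL(t)\leq CE(t_0)e^{-\kappa(t-t_0)}.
\end{equation}
This is alternative 1).

\textit{Case 2: $\cL<r^2$ at some time $t_1$.} Then $r^2-\cL\geq c_1e^{-\kappa t}$ for $t\geq t_1$, with $c_1>0$. In particular $r$ never vanishes after $t_1$. Also $\Theta\leq Cr^2$, so $|r'|\leq Cr^2$. Hence \eqref{key} gives
\[
(r^{-10}\cL)'\leq-(2\kappa-Cr)\,r^{-10}\cL+C\leq-\kappa\,r^{-10}\cL+C.
\]
For all large $t$ we therefore have
\begin{equation}\label{r10}
\cE\leq Cr^{10},\qquad\Theta\leq Cr^5.
\end{equation}
Inserting \eqref{r10} into \eqref{mod} proves \eqref{ODE}. Since $\int\cN(a)\cdot a\,dx=\hn J(a)/(4c^4)$, we obtain
\[
(r^{-4})'=-4r^{-6}\int a\cdot a'\,dx=\frac{\hn}{\hr c^4}\,J\Big(\frac ar\Big)+O(r).
\]
As $J_->0$ and $r\to0$, it follows first that $r\leq Ct^{-1/4}$. A second integration gives \eqref{rate}.

Next, \eqref{key}, \eqref{res} and \eqref{r10} give $\int_t^{t+1}\|w\|_{H^1}^2d\tau\leq Ct^{-5/2}$. By \eqref{RU},
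\[
u-a=w+O(r^3),\qquad\rho-\hr-\sigma_2=\eta+O(r^3).
\]
So \eqref{profile} follows from \eqref{b2} and \eqref{r10}. Finally, $\int\rho u\cdot a\,dx=\hr r^2$, and hence
\[
E=\frac{\hr}2r^2-\frac12\int(\rho-\hr)|a|^2dx+\frac12\int\rho|u-a|^2dx+\int H(\rho|\hr)\,dx=\frac{\hr}2r^2+O(r^4).
\]
This is alternative 2), and it excludes 1).

If $E(0)\leq\varepsilon_0$, we may take $t_0=0$. In Case 1, \eqref{law} and \eqref{fast} then give
\[
\|a(0)\|\leq\int_0^\infty\|a'\|\,dt\leq C\int_0^\infty E\,dt\leq C_0E(0).
\]
Therefore \eqref{slowdata} forces Case 2. \hfill$\Box$

\medskip
\textit{Proof of Theorem \ref{T4}.} Consider first a smooth solution as in Subsection \ref{SS52}. We argue as in Zlotnik's lemma \cite{Z}. Suppose that $R_T>2\max\{1,\|\rho_0\|_\infty\}$. Take a particle that reaches the density $R_T$ at a time $t_2\leq T$. Let $t_1<t_2$ be the last earlier time at which its density is $R_T/2$. Integrating $\dot\theta+P=-F$ along its path and using Lemma \ref{L56}, we get
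\[
\frac{1-2^{-\beta}}{\beta}R_T^\beta+2^{-\gamma}R_T^\gamma(t_2-t_1)\leq C_\varepsilon R_T^{1+\varepsilon}(1+t_2-t_1).
\]
Choose $\varepsilon>0$ with $1+\varepsilon<\min\{\beta,\gamma\}$. Then $R_T\leq C$, independently of $T$. Lemma \ref{L55} now bounds $A$, and hence $\|u\|_{H^1}$.

These bounds involve the data only through $M$, $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$. They are thus uniform along the smooth approximations that define the strong solution, and they pass to the limit. This proves \eqref{unif}.

The strong solution satisfies a), b) and c) of Definition \ref{D1}, and \eqref{unif} gives d). By Theorem \ref{T1}, either Theorem \ref{T2} or Theorem \ref{T3} applies to it. \hfill$\Box$

\end{document}
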